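# The nuclei of an MRD code by one dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunardon, Trombetti and Zhou proved that the middle nucleus of a linear MRD code in $\mathbb F_q^{m\times n}$, with $m\le n$ and minimum distance $d>1$, is a field. They proved the same for the right nucleus when $\max\{d,m-d+2\}\ge\lfloor n/2\rfloor+1$. We prove both statements at once by adding two instances of the Singleton bound. The proof uses no duality and no weight distributions. It also weakens the condition on the right nucleus to $n<2m$, which is best possible. We include a short proof of their companion theorem on kernels.

## 1. Introduction

Let $F$ be a field. A *code* is a subset $\mathcal C\subseteq F^{m\times n}$, and its *minimum distance* $d$ is the least rank of a difference of two distinct codewords. A linear code is *maximum rank distance* (MRD) if its dimension is
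$$\max\{m,n\}\,(\min\{m,n\}-d+1).$$
Over $\mathbb F_q$, a code that need not be linear is MRD if $\log_q|\mathcal C|$ equals this number.

The *middle* and *right nuclei* of a linear code, also called its left and right idealisers, are the unital $F$-algebras
$$N_m(\mathcal C)=\{Z\in F^{m\times m}: Z\mathcal C\subseteq\mathcal C\},\qquad N_r(\mathcal C)=\{Z\in F^{n\times n}:\mathcal CZ\subseteq\mathcal C\}.$$

### What was known

The main theorem of Lunardon, Trombetti and Zhou is the following.

**Theorem A** ([1, Theorem 5.4]). *Let $\mathcal C\subseteq\mathbb F_q^{m\times n}$ be a linear MRD code with $2\le d\le m\le n$.*

*(a) $N_m(\mathcal C)$ is a field.*

*(b) If $\max\{d,m-d+2\}\ge\lfloor n/2\rfloor+1$, then $N_r(\mathcal C)$ is a field.*

The proof in [1] has four steps.

1. It finds a codeword of full rank, using Gabidulin codes and Delsarte's theorem [2] that the parameters of an MRD code determine its weight distribution.
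2. It uses this codeword to treat codes of large minimum distance.
3. It determines how the nuclei change under transposition and duality.
4. It treats small minimum distance by Delsarte's theorem that the dual of an MRD code is MRD.

I know of no simpler proof in the literature and no improvement of (b). The theorem is quoted with the same hypothesis in [3]. Its extension to the sum-rank metric by Santonastaso and Zullo [4] has the analogous hypothesis and again passes to the dual code.

### What is new

**Theorem 1.** *Let $F$ be any field, and let $\mathcal C\subseteq F^{m\times n}$ be a linear MRD code with $2\le d\le m\le n$. Every nonzero singular matrix in either nucleus has rank at least $m$ and nullity at least $m$.*

*Consequently $N_m(\mathcal C)$ is a division algebra, and so is $N_r(\mathcal C)$ if $n<2m$. When $F$ is finite, these division algebras are fields.*

Theorem 1 contains Theorem A. Indeed, $\max\{d,m-d+2\}\le m$, so the hypothesis of (b) implies $n<2m$. The new range is strictly larger whenever $2<d<m$. For example, when $m=10$ and $d=6$, it grows from $n\le11$ to $n\le19$.

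The proof in Section 2 replaces all four steps above by one dimension count, which is the same for both nuclei and for every $d$. Beyond basic linear algebra it uses only Wedderburn's theorem that a finite division ring is commutative. The original proof needs that theorem too.

Section 3 shows that Theorem 1 is sharp. Section 4, which is independent of Sections 2 and 3, reproves the other general theorem of [1] on MRD codes, the determination of the kernel.

## 2. Proof of Theorem 1

Recall Delsarte's Singleton bound [2]. If $\mathcal D$ is a nonzero subspace of $F^{a\times b}$ whose nonzero elements have rank at least $d$, then
$$\dim\mathcal D\le\Bigl(1-\frac{d-1}{\min\{a,b\}}\Bigr)\,ab.\tag{1}$$
To prove it, transpose so that $a\le b$. Deleting $d-1$ rows is injective on $\mathcal D$, so $\dim\mathcal D\le(a-d+1)b$.

**Proof of Theorem 1.** Put $\rho=1-(d-1)/m>0$, so that $\dim\mathcal C=\rho mn$. Let $Z$ be an element of either nucleus, with nullity $r_0>0$ and rank $r_1>0$. Let $\varphi$ be the endomorphism of $F^{m\times n}$ given by multiplication by $Z$ on the corresponding side. Set
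$$V_0=\ker\varphi,\qquad V_1=\operatorname{im}\varphi,\qquad \mathcal C_0=\mathcal C\cap\ker\varphi,\qquad\mathcal C_1=\varphi(\mathcal C).$$
Since $\varphi(\mathcal C)\subseteq\mathcal C$, we have $\mathcal C_i\subseteq\mathcal C\cap V_i$ for $i=0,1$.

If $Z$ acts on the left, $V_i$ consists of all matrices whose columns lie in a fixed $r_i$-dimensional space, namely the kernel or the image of $Z$. Choosing a basis of that space identifies $V_i$ with $F^{r_i\times n}$ and preserves ranks. If $Z$ acts on the right, the same argument with rows identifies $V_i$ with $F^{m\times r_i}$. In both cases the shorter side has length $\min\{r_i,m\}$. Therefore
$$\dim\mathcal C_i\le\rho\dim V_i,\qquad\text{with strict inequality if }r_i<m.\tag{2}$$
For $\mathcal C_i\ne0$ this follows from (1) and $d>1$. For $\mathcal C_i=0$ it holds because $\rho\dim V_i>0$.

Now add the two inequalities (2) and use rank–nullity:
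$$\dim\mathcal C=\dim\mathcal C_0+\dim\mathcal C_1\le\rho\,(\dim V_0+\dim V_1)=\rho mn=\dim\mathcal C.$$
So neither inequality is strict, and $r_0,r_1\ge m$.

In particular, the order $r_0+r_1$ of the square matrix $Z$ is at least $2m$. Hence every nonzero matrix in $N_m(\mathcal C)$ is invertible, and the same holds in $N_r(\mathcal C)$ if $n<2m$. The inverse of a matrix is a polynomial in that matrix, so these algebras are division algebras. If $F$ is finite, they are fields by Wedderburn's theorem. ∎

**Remarks.**

1. Comparing a ratio on the kernel and the image of an endomorphism is the classical way to prove Schur's lemma for stable vector bundles and quiver representations; see [5, 6]. Here the rate $\dim\mathcal C/(mn)$ plays the role of the slope.

2. Wedderburn's theorem is used only for commutativity, and it is itself a special case of Theorem A. Indeed, take a finite division ring of dimension $m\ge2$ over its prime field. Its regular representation is a linear MRD code with $d=m=n$, and this code equals its own middle nucleus.

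## 3. Sharpness

**Proposition 2.** *Let $q$ be a prime power, let $2\le d\le m$, and let $m\le r\le n-m$. There is a linear MRD code in $\mathbb F_q^{m\times n}$ of minimum distance $d$ whose right nucleus contains a singular matrix of rank $r$. In particular, for every $n\ge2m$ there is such a code whose right nucleus is not a field.*

**Proof.** Linear MRD codes over $\mathbb F_q$ exist for every size $a\times b$ and every minimum distance $d\le\min\{a,b\}$, by [2]. Choose such codes $\mathcal A\subseteq\mathbb F_q^{m\times r}$ and $\mathcal B\subseteq\mathbb F_q^{m\times(n-r)}$, and put
$$\mathcal C=\{(X\mid Y):X\in\mathcal A,\ Y\in\mathcal B\}.$$
This code has minimum distance $d$ and dimension $n(m-d+1)$, so it is MRD. Its right nucleus contains $\operatorname{diag}(I_r,0)$. ∎

This product construction is known; see [7, Proposition 4.2]. The case $m=d=2$, $n=4$ is the example given in [1] of a right nucleus that is not a field.

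## 4. The kernel

In this section vectors are rows and maps act on the right. Let $\mathcal C\subseteq\mathbb F_q^{m\times n}$ be a code containing $0$, not necessarily linear. We do not assume $m\le n$.

The *kernel* $K(\mathcal C)$ is the ring of additive endomorphisms of $\mathbb F_q^m\oplus\mathbb F_q^n$ that map each of the subgroups
$$0\oplus\mathbb F_q^n,\qquad\{(x,xM):x\in\mathbb F_q^m\}\quad(M\in\mathcal C)$$
into itself. Since $0\in\mathcal C$, both summands are preserved. Thus $K(\mathcal C)$ consists of the pairs $(A,B)$ of additive endomorphisms of $\mathbb F_q^m$ and $\mathbb F_q^n$ such that
$$(xA)M=(xM)B\qquad\text{for all }x\in\mathbb F_q^m,\ M\in\mathcal C.\tag{3}$$

**Theorem 3** ([1, Corollary 5.2]). *Let $\mathcal C\subseteq\mathbb F_q^{m\times n}$ be an MRD code containing $0$, with minimum distance $d$. If $d<\min\{m,n\}$ or $\gcd(m,n)=1$, then $K(\mathcal C)=\mathbb F_q$.*

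As in [1], we first show that the kernel is a division ring. The proof below needs neither the weight distribution nor Wedderburn's theorem.

**Proof.** The ring $K=K(\mathcal C)$ contains the $q$ scalar maps, so it suffices to show $|K|\le q$.

We may assume $m\le n$. To see this, let $*$ denote the adjoint with respect to the nondegenerate form $\operatorname{Tr}(xy^t)$, where $\operatorname{Tr}$ is the trace to the prime field. The equation $AM=MB$ is equivalent to $B^*M^t=M^tA^*$. So $(A,B)\mapsto(B^*,A^*)$ is a bijection from $K$ to the kernel of the transposed code.

Put $k=m-d+1$. Two codewords that agree on $k$ independent vectors differ by a matrix of rank less than $d$, so they are equal. Since $|\mathcal C|=q^{nk}$, we obtain the standard interpolation property:

> The values of a codeword on any $k$ independent vectors can be prescribed arbitrarily.

In particular, $x\mathcal C=\mathbb F_q^n$ for every $x\ne0$. For $(A,B)\in K$, equation (3) now gives
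$$(xA)\,\mathcal C=\operatorname{im}B\qquad\text{for every }x\ne0.$$
The left side is $\{0\}$ if $xA=0$ and is $\mathbb F_q^n$ otherwise. The right side does not depend on $x$. So either $A$ and $B$ are both zero, or $A$ is injective and $B$ is surjective. By finiteness, every nonzero element of $K$ is bijective and has one of its powers as inverse. Thus $K$ is a division ring.

Suppose $d<m$, so that $k\ge2$. Take $(A,B)\in K$ and $x\neq0$. If $x$ and $xA$ were independent, some codeword $M$ would satisfy $xM=0$ and $(xA)M\ne0$, contradicting (3). Hence $xA=\lambda x$ for some $\lambda\in\mathbb F_q$. The element $(A-\lambda,B-\lambda)$ of $K$ is not invertible, so it is zero. Thus $K=\mathbb F_q$.

Suppose instead that $\gcd(m,n)=1$. Both $\mathbb F_q^m$ and $\mathbb F_q^n$ are vector spaces over $K$, so $q^m$ and $q^n$ are powers of $|K|$. By Bézout's identity, $q$ is a power of $|K|$ as well. Hence $|K|\le q$. ∎

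## References

[1] G. Lunardon, R. Trombetti and Y. Zhou, *On kernels and nuclei of rank metric codes*, J. Algebraic Combin. 46 (2017), 313–340. arXiv:1606.02541.

[2] P. Delsarte, *Bilinear forms over a finite field, with applications to coding theory*, J. Combin. Theory Ser. A 25 (1978), 226–241.

[3] G. Longobardi and C. Zanella, *A standard form for scattered linearized polynomials and properties of the related translation planes*, arXiv:2205.15429.

[4] P. Santonastaso and F. Zullo, *Invariants for sum-rank metric codes*, arXiv:2507.04158.

[5] M. S. Narasimhan and C. S. Seshadri, *Stable and unitary vector bundles on a compact Riemann surface*, Ann. of Math. 82 (1965), 540–567.

[6] A. D. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. Oxford 45 (1994), 515–530.

[7] M. Shi, D. S. Krotov and F. Özbudak, *Constructing MRD codes by switching*, arXiv:2211.00298.
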